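# A short proof of the law of large numbers for maximal flows through tilted rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossignol and Théret found the asymptotics of the maximal flow through a large tilted rectangle in $\mathbb Z^2$ with i.i.d. capacities. We give a short, self-contained proof of their theorem. Its probabilistic content is one fourth-moment bound and one Peierls count. The proof also shows that a finite mean suffices for the almost sure statement, which was previously proved only under a second moment or a centring assumption.

## 1. The theorem

Give the edges of the square lattice i.i.d. capacities $t(e)\ge 0$ with $\mathbb E\,t(e)<\infty$. Put $u_\theta=(\sin\theta,-\cos\theta)$ and $v_\theta=(\cos\theta,\sin\theta)$. Let $A$ be a closed segment of length $l(A)>0$ orthogonal to $v_\theta$, and consider the graph induced on the rectangle
$$R=A+[-h,h]\,v_\theta .$$
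A vertex in $R$ is a *boundary vertex* if an edge joins it to a vertex outside $R$. It is a *top vertex* if such an edge meets $A+hv_\theta$, and a *bottom vertex* if such an edge meets $A-hv_\theta$. Define:

- $\phi(A,h)$, the maximal flow in $R$ between the bottom and the top vertices;
- $\tau(A,h)$, the maximal flow in $R$ between the boundary vertices strictly below $A$ and those strictly above $A$.

The flow constant is $\nu_\theta=\lim_n \mathbb E\,\tau(nA,h(n))/(n\,l(A))$, for any such $A$ and any $h(n)\to\infty$ [10]. We use this only as the definition of $\nu_\theta$.

Fix $A$ and a sequence $h(n)>0$, and write
$$\ell_n=n\,l(A),\qquad \phi_n=\phi(nA,h(n)),\qquad \alpha_n=\arctan\frac{2h(n)}{\ell_n},\qquad \mathcal D_n=[\theta-\alpha_n,\theta+\alpha_n].$$
Let $\overline{\mathcal D}=\bigcap_N\bigcup_{n\ge N}\mathcal D_n$ and $\underline{\mathcal D}=\bigcup_N\bigcap_{n\ge N}\mathcal D_n$. For $\mathcal D\subset(\theta-\frac\pi2,\theta+\frac\pi2)$, put
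$$I(\mathcal D)=\inf_{\tilde\theta\in\mathcal D}\frac{\nu_{\tilde\theta}}{\cos(\tilde\theta-\theta)} .$$

**Theorem.** *Suppose that $\mathbb E\,t(e)<\infty$, $h(n)\to\infty$ and $\log h(n)/n\to0$. Then*
$$\frac{\phi_n}{\ell_n}-I(\mathcal D_n)\longrightarrow0\qquad\text{a.s. and in }L^4. \tag{1}$$
*Consequently,*
$$\liminf_n\frac{\mathbb E\phi_n}{\ell_n}=I(\overline{\mathcal D}),\qquad \limsup_n\frac{\mathbb E\phi_n}{\ell_n}=I(\underline{\mathcal D}), \tag{2}$$
$$\liminf_n\frac{\phi_n}{\ell_n}=I(\overline{\mathcal D}),\qquad \limsup_n\frac{\phi_n}{\ell_n}=I(\underline{\mathcal D})\qquad\text{a.s.} \tag{3}$$
*If $\alpha_n\to\alpha$, then $\phi_n/\ell_n\to I([\theta-\alpha,\theta+\alpha])$ a.s. and in $L^4$, the endpoints being omitted when $\alpha=\pi/2$.*

### Previous results

Grimmett and Kesten [6] treated rectangles parallel to the axes. For tilted rectangles, Rossignol and Théret [9, Theorem 2.8 and Corollary 2.10] proved (2), and $L^1$ convergence when $\alpha_n$ converges. They proved (3) under the further assumption that $\mathbb E\,t(e)^2<\infty$ or that $0$ is the midpoint of $A$.

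To our knowledge, theirs is the only proof in the literature. It introduces flows with prescribed boundary conditions and compares them with $\tau$ by two gluing constructions. It also uses:

- the criterion $\nu_\theta>0\iff\mathbb P(t(e)=0)<1/2$;
- Kesten's estimate on long cheap paths [8, Proposition 5.8];
- a truncation argument and a concentration inequality of Boucheron, Lugosi and Massart [3];
- the Hsu–Robbins theorem.

The corresponding lower large deviations are studied in [11]. Cerf and Théret [4] treat domains of fixed shape in any dimension, under an exponential moment.

### What is new

The proof below needs none of the tools just listed. Nor does it use a shape theorem, an ergodic theorem or a correlation inequality. Beyond elementary probability, it uses only Fekete's lemma, the max-flow min-cut theorem, and the fact that a left–right and a top–bottom crossing of a rectangle meet. It gives (3) without either extra assumption, and it gives convergence in $L^4$.

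The idea is that $\phi_n$ is close to the distance between the two lateral sides of the rectangle, measured with the time constant of the dual lattice. A thin tube around a shortest segment gives the upper bound. A union bound over endpoints gives the lower bound.

Several ingredients are classical. The reduction to dual passage times is used in [6]. The flow in Lemma 1 is Hassin's construction [7]. The use of four disjoint paths in Lemma 2 comes from Cox and Durrett [5], and passage times in restricted regions are studied in [2].

The statement of Lemma 3 is known, even without moments. It is due to Grimmett and Kesten [6] along the axes and to Ahlberg [1, Theorem 3] in all directions. Like Ahlberg, who follows [8], we cut a path at successive exits from balls for the time constant. His proof then uses Kesten's shape theorem and a BK-type inequality. We replace the first by the boundary circuit of a square and the second by loop erasure, which makes a short complete proof possible.

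### Conventions

Rescale the capacities so that $\mathbb E\,t(e)\le1$. Call the original edges *pipes*, and translate the whole picture so that the centres of the faces form $\mathbb Z^2$. We identify each closed face with its centre. Each edge of $\mathbb Z^2$ crosses one pipe and takes that pipe's capacity as its weight.

Paths are paths in $\mathbb Z^2$ unless we say otherwise. The weight of a path $\gamma$, counted with multiplicity, is $t(\gamma)$. We write $T(U,V)$ for the infimum of $t(\gamma)$ over paths from $U$ to $V$. Finally, $|\cdot|$ is the Euclidean norm and $[x]$ is a point of $\mathbb Z^2$ nearest to $x$.

## 2. Flows and paths

Use coordinates $(\xi,\eta)$ along $(u_\theta,v_\theta)$ in which $R=[0,\ell]\times[-h,h]$, and assume $\ell,h>2$. Let $U$ and $V$ be the sets of faces that meet the left and right sides of $R$, respectively.

**Lemma 1.** *If $\gamma$ is a path from $\{\xi<0\}$ to $\{\xi>\ell\}$ inside the strip $\{|\eta|<h-1\}$, then*
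$$T(U,V)\le\phi(A,h)\le t(\gamma).$$

*Proof.* A path of pipes in $R$ from a bottom vertex to a top vertex crosses $[0,\ell]\times[-h+1,h-1]$ vertically, and $\gamma$ crosses this rectangle horizontally. So the two meet. The pipes of $R$ crossed by $\gamma$ therefore form a cut, which gives the upper bound.

For the lower bound, let $M=T(U,V)$ and define $f(z)=\min\{T(U,z),M\}$ on the faces. Then $f=0$ on $U$ and $f=M$ on $V$. Along every oriented pipe of the lattice, send the amount
$$f(\text{face on its right})-f(\text{face on its left}).$$
This respects the capacities, by the triangle inequality. It is conserved at every vertex, because the four differences around the vertex sum to zero.

A pipe that meets a lateral side of $R$ carries nothing, since its two faces are both in $U$ or both in $V$. Every other pipe leaving $R$ starts at a top or bottom vertex. So the restriction to $R$ is a flow from the bottom to the top.

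Choose $\eta_0\in(-1,1)$ so that the line $\eta=\eta_0$ contains no endpoint of a pipe. The strength of the flow is the net upward amount in the pipes of $R$ that meet $[0,\ell]\times\{\eta_0\}$. Any other pipe meeting this segment meets a lateral side, so it may be included in the sum. The sum then telescopes along the segment, from a face of $U$ to a face of $V$, and equals $M$. ∎

## 3. The time constant and the upper bound

The function $a(z)=\mathbb E\,T(0,z)$ on $\mathbb Z^2$ is subadditive, invariant under the lattice symmetries, and at most $|z|_1$. By Fekete's lemma, the *time constant*
$$\mu(z)=\lim_n\frac{a(nz)}n=\inf_n\frac{a(nz)}n$$
exists. It inherits these three properties and is homogeneous. It therefore extends to a seminorm on $\mathbb R^2$ with $\mu(x)\le|x|_1\le2|x|$. Its null space is invariant under a quarter turn, so *either $\mu\equiv0$ or $\mu$ is a norm.*

Moreover,
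$$0\le a(z)-\mu(z)=o(|z|)\qquad\text{as }|z|\to\infty. \tag{4}$$
To see this, fix $q\ge1$ and put $n=\lceil|z|/q\rceil$ and $w=[z/n]$. Then $w$ ranges over a finite set and $|z-nw|_1\le n$. Hence
$$a(z)-\mu(z)\le a(nw)-\mu(nw)+2n=(2+o(1))\,|z|/q,$$
and $q$ is arbitrary.

For $x,y\in\mathbb R^2$, let $T_r(x,y)$ be the least weight of a path from $[x]$ to $[y]$ that stays within distance $r$ of the segment joining $x$ and $y$.

**Lemma 2.** *For every $\varepsilon>0$ there are $r,C<\infty$ such that, whenever $L=|y-x|\ge r$,*
$$\mathbb E\big(T_r(x,y)-\mu(y-x)-\varepsilon L\big)_+^4\le CL^2 .$$

*Proof.* By (4), we can choose an integer $m\ge1$ such that
$$a(z)<\mu(z)-2+\varepsilon m\qquad\text{for all }z\in\mathbb Z^2\text{ with }|z|\le2m+2.$$
For these finitely many $z$, let $Y(z)$ be the least weight of a path from $0$ to $z$ that stays within distance $r-1$ of $0$. We claim that, for a sufficiently large $r\ge m$,
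$$\mathbb E\,Y(z)\le\mu(z)-2+\varepsilon m\qquad\text{and}\qquad \mathbb E\,Y(z)^4<\infty. \tag{5}$$

The first bound holds because $\mathbb E\,Y(z)\downarrow a(z)$ as $r\to\infty$, by dominated convergence. The second is trivial for $z=0$. For $z\ne0$, join $0$ to $z$ by four edge-disjoint paths $\gamma_1,\dots,\gamma_4$. For large $r$ all four are allowed, so
$$Y(z)^4\le t(\gamma_1)\,t(\gamma_2)\,t(\gamma_3)\,t(\gamma_4).$$
The right side is a product of independent integrable variables. This proves (5).

Now put $k=\lfloor L/m\rfloor$ and $x_i=[x+i(y-x)/k]$ for $0\le i\le k$. Each increment $z_i=x_{i+1}-x_i$ is within $\ell^1$-distance $2$ of $(y-x)/k$. Thus $|z_i|\le2m+2$ and $\mu(z_i)\le\mu(y-x)/k+2$.

Let $Y_i$ be the least weight of a path from $x_i$ to $x_{i+1}$ that stays within distance $r-1$ of $x_i$. It has the law of $Y(z_i)$. Concatenation and (5) give
$$T_r(x,y)\le\sum_{i<k}Y_i,\qquad \sum_{i<k}\mathbb E\,Y_i\le\mu(y-x)+\varepsilon L .$$

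Each $Y_i$ is independent of the family $(Y_j:|j-i|>2r)$. In the expansion of $\mathbb E\big(\sum_i(Y_i-\mathbb EY_i)\big)^4$, a term therefore vanishes unless each of its four indices is within $2r$ of another one. There are $O(k^2)$ such terms. They are uniformly bounded, by (5) and Hölder's inequality. ∎

It follows that, for each $w\in\mathbb Z^2$,
$$T(0,mw)/m\longrightarrow\mu(w)\qquad\text{in }L^1\text{ as }m\to\infty. \tag{6}$$
Indeed, let $Z_m=T(0,mw)/m-\mu(w)$. Lemma 2 gives $\mathbb E(Z_m)_+\to0$. Since $\mathbb EZ_m\ge0$, we have $\mathbb E|Z_m|\le2\,\mathbb E(Z_m)_+$.

## 4. The lower bound

**Lemma 3.** *For every $\varepsilon\in(0,1)$ there is $c>0$ such that, for all $y\in\mathbb Z^2$ with $|y|$ sufficiently large,*
$$\mathbb P\big(T(0,y)<(1-\varepsilon)\mu(y)\big)\le e^{-c|y|}.$$

*Proof.* We may assume that $\mu$ is a norm. Fix $K>10$ with $(K-10)/(K+1)>1-\varepsilon$, and consider the finite set
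$$S=\{w\in\mathbb Z^2:K\le\mu(w)\le K+1\}.$$
For a large integer $m$, partition $\mathbb Z^2$ into the blocks $Q_z=mz+\{0,\dots,m-1\}^2$, $z\in\mathbb Z^2$. Put
$$X_z=\min_{w\in S}T(Q_z,Q_{z+w}),$$
and call $z$ *bad* if $X_z<(K-9)m$.

*Step 1: bad sites are rare.* Let $\partial Q_w$ be the circuit of $4(m-1)$ edges through the outermost vertices of $Q_w$. It passes through the corner $mw$. For $w\in S$, every path from $Q_0$ to $Q_w$ meets both $\partial Q_0$ and $\partial Q_w$. Hence
$$T(Q_0,Q_w)\ge T(0,mw)-t(\partial Q_0)-t(\partial Q_w).$$
By (6) and the weak law of large numbers, the right side divided by $m$ converges in probability to $\mu(w)-8\,\mathbb E\,t(e)\ge K-8$. As $S$ is finite, $p_m:=\mathbb P(0\text{ is bad})\to0$.

*Step 2: badness is local.* Along a path, the index of the current block moves by nearest-neighbour steps, which have $\mu$-length at most $1$. So a path started in $Q_z$ stays in blocks $Q_{z+w}$ with $\mu(w)<K$ until it first enters one with $w\in S$.

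Thus $X_z$ depends only on the edges with both ends in $\bigcup_{\mu(w)\le K+1}Q_{z+w}$. In particular there is an integer $D$, not depending on $m$, such that the variables $X_z$ with $z$ in any one coset of $D\mathbb Z^2$ are independent.

*Step 3: a Peierls count.* A *chain* of length $k$ is a sequence of distinct sites $0=z_0,z_1,\dots,z_k$ with increments in $S$. Let $B_k$ be the event that some chain of length $k$ has at least $k/K$ bad sites among $z_0,\dots,z_{k-1}$.

On $B_k$, at least $k/(KD^2)$ of these bad sites lie in one coset of $D\mathbb Z^2$. A union bound over the chain and this subset gives
$$\mathbb P(B_k)\le|S|^k\,2^k\,p_m^{\,k/(KD^2)}\le e^{-k}\qquad(k\ge1),$$
once $m$ is large enough. Fix such an $m$. Outside $B_k$, every chain of length $k$ satisfies
$$\sum_{i<k}X_{z_i}\ge k\Big(1-\frac1K\Big)(K-9)m\ge k(K-10)m. \tag{7}$$

*Step 4: from paths to chains.* Let $\gamma$ be a path from $0$ to $y$, and put $z_0=0$. Given $z_i$, continue along $\gamma$ until it first enters a block with index in $z_i+S$, and call that index $z_{i+1}$. This piece of $\gamma$ has weight at least $X_{z_i}$. Stop when $\gamma$ ends.

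By Step 2, the last site $z_N$ is within $\mu$-distance $K$ of the index of the block containing $y$. Hence $\mu(z_N)\ge\mu(y)/m-K-2$.

Erase the loops of $z_0,\dots,z_N$. What remains is a chain from $0$ to $z_N$ whose steps correspond to distinct pieces of $\gamma$. Each step has $\mu$-length at most $K+1$, so the chain has length at least
$$k:=\Big\lceil\frac{\mu(y)}{(K+1)m}\Big\rceil-2 .$$
Apply (7) to its first $k$ steps. Outside $B_k$, every path $\gamma$ from $0$ to $y$ then satisfies
$$t(\gamma)\ge k(K-10)m\ge\frac{K-10}{K+1}\,\mu(y)-2Km .$$
Since $\mu$ is a norm, for large $|y|$ the right side is at least $(1-\varepsilon)\mu(y)$, and $k\ge c|y|$ for a constant $c>0$. ∎

## 5. Proof of the theorem

Let $R_n=nA+[-h(n),h(n)]v_\theta$, and define
$$W_n=\min\{\mu(y-x):x\text{ on the left side of }R_n,\ y\text{ on the right side}\}.$$
Note that $W_n\le2\ell_n$. Put $\Delta_n=(\phi_n-W_n)/\ell_n$. We first show that
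$$\Delta_n\to0\qquad\text{a.s. and in }L^4. \tag{8}$$
Fix $\varepsilon\in(0,1)$ and let $n$ be large.

**Lower bound.** The sets $U$ and $V$ of Lemma 1 have $O(h(n))$ points each, all within distance $1$ of the respective sides. So for $x\in U$ and $y\in V$ we have $|y-x|\ge\ell_n-2$ and
$$(1-\varepsilon)\mu(y-x)\ge(1-\varepsilon)(W_n-4)\ge W_n-3\varepsilon\ell_n.$$
Lemmas 1 and 3 and a union bound give
$$\mathbb P(\Delta_n<-3\varepsilon)\le O(h(n)^2)\,e^{-c(\ell_n-2)} . \tag{9}$$
This is summable in $n$, because $\log h(n)=o(n)$.

**Upper bound.** Choose $x,y$ attaining $W_n$ with $|y-x|\le C_0\ell_n$, where $C_0$ depends only on $\mu$. If $\mu$ is a norm, this bound follows from $W_n\le2\ell_n$. If $\mu\equiv0$, take the midpoints of the two sides.

Let $r$ be as in Lemma 2. Move $x$ to the left and $y$ to the right by $1$. Then move each vertically by at most $r+2$ into the strip $\{|\eta|\le h(n)-r-2\}$, which is possible since $h(n)\to\infty$. Call the new points $x'$ and $y'$.

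Lemma 1 applies to every path allowed in $T_r(x',y')$, so $\phi_n\le T_r(x',y')$. Also,
$$\mu(y'-x')\le W_n+O(1),\qquad \ell_n\le|y'-x'|\le C_0\ell_n+O(1).$$
Lemma 2 therefore gives
$$\mathbb E(\Delta_n-2C_0\varepsilon)_+^4=O(n^{-2}). \tag{10}$$

Both (9) and (10) are summable and $\varepsilon$ is arbitrary, so $\Delta_n\to0$ a.s. by the Borel–Cantelli lemma. Since $\Delta_n\ge-2$, the same two bounds give $\Delta_n\to0$ in $L^4$. This proves (8).

**Identification of $\nu$.** We now verify the identity $\nu_\theta=\mu(u_\theta)$, which is noted in [9]. For this step only, take $h(n)=\sqrt n$ and write $\tau_n=\tau(nA,\sqrt n)$.

Every cut for $\tau_n$ is a cut for $\phi_n$. Conversely, a boundary vertex that is neither top nor bottom lies within distance $1$ of a lateral side. Adding the $O(\sqrt n)$ pipes at such vertices turns any cut for $\phi_n$ into a cut for $\tau_n$. By the max-flow min-cut theorem,
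$$0\le\mathbb E\tau_n-\mathbb E\phi_n=O(\sqrt n).$$
For this height, $W_n=\ell_n\mu(u_\theta)+O(\sqrt n)$. So (8) gives $\nu_\theta=\mu(u_\theta)$, for every $\theta$.

**Conclusion.** Return to general $h(n)$. The vectors joining the left side of $R_n$ to its right side are exactly
$$\ell_n\,(u_\theta+v_\theta\tan\delta)=\ell_n\,\frac{u_{\theta+\delta}}{\cos\delta},\qquad|\delta|\le\alpha_n .$$
Hence $W_n/\ell_n=I(\mathcal D_n)$, and (8) is (1).

The function $\delta\mapsto\nu_{\theta+\delta}/\cos\delta=\mu(u_\theta+v_\theta\tan\delta)$ is continuous and nonnegative on $(-\frac\pi2,\frac\pi2)$. So, for a nonempty interval $\mathcal D$ centred at $\theta$, the value $I(\mathcal D)$ depends only on the radius $\alpha$ of $\mathcal D$. It is a continuous nonincreasing function $g(\alpha)$ on $[0,\frac\pi2]$.

The sets $\overline{\mathcal D}$ and $\underline{\mathcal D}$ are such intervals, with radii $\limsup\alpha_n$ and $\liminf\alpha_n$. Therefore
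$$\liminf_n I(\mathcal D_n)=g(\limsup_n\alpha_n)=I(\overline{\mathcal D}),\qquad \limsup_n I(\mathcal D_n)=g(\liminf_n\alpha_n)=I(\underline{\mathcal D}).$$
Together with (1), this gives (2), (3) and the last assertion of the theorem. ∎
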